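\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Decay of correlations at criticality for random\\ transverse-field Ising and Potts models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the ground state of the $q$-state quantum Potts model on $\Z^d$ with independent random
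couplings and transverse fields. Here $q$ is even, $q=2$ is the random transverse-field Ising model, and
the disorder may be arbitrarily weak. For nearest-neighbour couplings in $d\ge3$ we prove that, in the
free state at the critical point, the averaged autocorrelation at imaginary time $T$ is at most
$(\log T)^{1-d/2+o(1)}$ and spatial correlations decay polynomially in mean square. A power of $\log T$ is
the form predicted by infinite-randomness scaling. Bounds of the same kind hold in $d=1,2$ for couplings
with a power-law or suitable stretched-exponential tail. Together with the Aizenman--Wehr argument, they
show that the magnetization of such long-range models is continuous at the critical point for every even
$q$. For $q>2$, disorder was previously known to remove the latent heat, but not the jump of the order
parameter. The nearest-neighbour model in $d=2$ is a borderline case that we do not settle. The proof applies
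Lebowitz's inequality to the matrix of time correlations in a box. Along time lines the inequality shows that
this matrix decays slowly, and along spatial edges it shows that the matrix has nearly rank one.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The random transverse-field Potts model and the main result}

Let $d\ge1$ and $q\ge2$, and let $J:\Z^d\setminus\{0\}\to[0,\infty)$ be even and summable. For finite
$\Lam\subset\Z^d$, the \emph{random transverse-field Potts model} at parameter $\lambda>0$ is the operator
\[
H_\Lam=-\sum_{\{x,y\}\subset\Lam}K_{xy}\,\delta_{xy}-\sum_{x\in\Lam}h_xP_x,
\qquad K_{xy}=\lambda J(x-y)\xi_{xy},\quad h_x=e^{-\eta_x},
\]
acting on functions of $\theta\in\Z_q^\Lam$. Here $\delta_{xy}$ is multiplication by
$\1\{\theta_x=\theta_y\}$, and $P_x$ averages over $\theta_x$. The numbers $\xi_{xy}$ and $\eta_x$ are
random, and $\E$ denotes the average over them. We write $\norm x=\max_i|x_i|$ and
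$\Lam_\ell=\{x:\norm x\le\ell\}$. Our hypotheses are as follows, the last one involving an exponent
$\gamma\in(0,1]$.
\begin{itemize}
\item[(Even)] $q$ is even.
\item[(Dis)] All the $\xi_{xy}$ and $\eta_x$ are independent. The $\xi_{xy}$ have a common bounded density
with compact support in $(0,\infty)$. The $\eta_x$ have a common density $\varphi$ that is absolutely
continuous, has compact support and satisfies $I:=\int(\varphi')^2/\varphi<\infty$.
\item[(Link)] $J(e_i)>0$ for every unit vector $e_i$. If $\gamma<1$, then also
$J(x)\ge c\,e^{-\norm x^\gamma}$ for some $c>0$ and all $x\ne0$.
\end{itemize}
The supports in (Dis) may be as short as we please. The nearest-neighbour model satisfies (Link) with
$\gamma=1$, and a power-law kernel satisfies it with every $\gamma$.

By the Perron--Frobenius theorem, $H_\Lam$ has a simple lowest eigenvalue $E_0(H_\Lam)$, with a positive unit
eigenvector $\Omega$. Put $\av A_\Lam=(\Omega,A\Omega)$ and $\hat H=H_\Lam-E_0(H_\Lam)$. Let $\sigma_x$ be
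multiplication by $(-1)^{\theta_x}$, and define
\[
G^\Lam_{xy}(t)=(\sigma_x\Omega,\,e^{-t\hat H}\sigma_y\Omega),\qquad
G_{xy}(t)=\lim_{\Lam\uparrow\Z^d}G^\Lam_{xy}(t)\qquad(t\ge0).
\]
This is the usual two-point function of the free state. For instance, permutation symmetry of the colours gives
$G^\Lam_{xy}(0)=(q\av{\delta_{xy}}_\Lam-1)/(q-1)$. The wired state $\av\cdot^+_\Lam$ is the ground state of
\[
H^+_\Lam=H_\Lam-\sum_{x\in\Lam}b_x\1\{\theta_x=0\},\qquad b_x=\sum_{y\notin\Lam}K_{xy}.
\]
We drop the subscript $\Lam$ for infinite-volume limits. The magnetization is
$m(\lambda)=\E\av{\sigma_0}^+$, and the critical point is $\lambda_c=\inf\{\lambda:m(\lambda)>0\}$.

\begin{theorem}\label{thm:main}
Assume \textup{(Even)}, \textup{(Dis)} and \textup{(Link)} with $\gamma<d/2$. Then $0<\lambda_c<\infty$, and
there is $C<\infty$ such that at $\lambda=\lambda_c$, for all $T\ge3$ and $\ell\ge2$,
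\begin{align}
\E\,G_{00}(T)&\le C(\log T)^{1-\frac d{2\gamma}}\log\log T,\label{eq:time}\\
\frac1{|\Lam_\ell|^2}\sum_{x,y\in\Lam_\ell}\E\bigl[G_{xy}(0)^2\bigr]&\le C\ell^{\gamma-\frac d2}\log\ell.
\label{eq:space}
\end{align}
If $J(x)\ge c\norm x^{-\alpha}$ for some $c,\alpha>0$ and all $x\ne0$, the right-hand sides can be replaced
by $CT^{-d/(2d+2\alpha)}\log T$ and $C\ell^{-d/2}\log\ell$.
\end{theorem}

In particular the theorem applies to the nearest-neighbour model in every dimension $d\ge3$. In $d=3$ the two
bounds are $(\log T)^{-1/2+o(1)}$ and $\ell^{-1/2+o(1)}$. To pass from the free state to the magnetization,
define for a nearest-neighbour pair $e$ the energy gap
\[
D_e=\av{\delta_e}^+-\av{\delta_e}\ge0 .
\]

\begin{corollary}\label{cor:latent}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that at $\lambda_c$ we have $D_e=0$ almost surely for
every nearest-neighbour pair $e$. Then $m(\lambda_c)=0$, and $m$ is continuous at $\lambda_c$.
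\end{corollary}

\begin{corollary}\label{cor:round}
Assume \textup{(Even)}, \textup{(Dis)} and \textup{(Link)}. Suppose that either
\begin{itemize}
\item $d=2$, $\gamma<1$ and $\sum_x\norm xJ(x)<\infty$; or
\item $d=1$, $\gamma<1/2$ and $J(x)\le C|x|^{-3/2}$.
\end{itemize}
Then $m(\lambda_c)=0$, and $m$ is continuous at $\lambda_c$.
\end{corollary}

Corollary~\ref{cor:round} covers $J(x)\asymp\norm x^{-\alpha}$ for $\alpha>3$ in $d=2$ and for
$\alpha\ge3/2$ in $d=1$. In $d=2$ it also covers the nearest-neighbour kernel plus an arbitrarily small
multiple of $e^{-\norm x^{0.99}}$. Our method does not reach the purely nearest-neighbour model in $d=2$, or
odd $q$; see Remarks~\ref{rem:hyp} and~\ref{rem:border}.

\subsection{Earlier results}

Fisher's analysis of the random Ising chain~\cite{Fisher} led to the prediction that these critical points are
governed by infinite-randomness fixed points, also in higher dimensions~\cite{MMHF,KI}. At such a point lengths
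scale like powers of $\log T$, so $\E\,G_{00}(T)$ should decay like a power of $\log T$. The bound
\eqref{eq:time} has this form, although its exponent is not expected to be sharp.

Without disorder, the transition in $d=2$ should be of first order for $q\ge3$, like that of the classical
three-dimensional Potts model, for which this is a theorem at large $q$~\cite{KS}. Following Imry and
Wortis~\cite{IW}, disorder is predicted to make such a transition continuous in low dimensions; see
\cite{SM,GSC} for quantum Potts and related models. The rigorous results closest to ours are these.
\begin{itemize}
\item Aizenman and Wehr~\cite{AW} proved that in $d\le2$ disorder removes any jump of the quantity to which it
couples. Greenblatt, Aizenman and Lebowitz~\cite{GAL,AGL} proved the quantum version. Here that quantity is
the energy, and these theorems do not exclude a jump of $m$.
\item Decay of correlations in the disordered quantum Ising model was proved deep in the paramagnetic phase
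by Campanino, Klein and Perez~\cite{CKP}; see also~\cite{AKN}.
\item For the homogeneous quantum Ising model, Bj\"ornberg~\cite{Bj} proved that the critical magnetization
vanishes, adapting~\cite{ADS}. The proof uses an infrared bound, and disorder destroys the spatial reflection
positivity behind that bound.
\item Continuity is now known for Bernoulli percolation on $\Z^d$ and for the random-cluster model with
$1<q<2$; see~\cite{WYa,WYb} and the references there. These proofs use translation invariance in every
direction.
\end{itemize}
We know of no earlier rate of decay at $\lambda_c$ for the disordered models in $d\ge2$, even for $q=2$, and of
no earlier proof that $m(\lambda_c)=0$ for $q>2$ in $d=2$.

\subsection{Idea of the proof}

Write $p_\lambda(T)=\E\,G_{00}(T)$. We bound $p_\lambda(T)-p_\lambda(2T)$ uniformly in $\lambda$ and sum over
dyadic times. Wu and Yang~\cite{WYa} used a plan of this kind for cluster sizes in percolation. Our estimate for
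a single scale is different, and it uses the disorder as a tool. Let $M(t)$ be the matrix
$(G_{xy}(t))_{x,y\in\Lam_\ell}$, of size $N=|\Lam_\ell|$. There are four steps.
\begin{enumerate}
\item \emph{Derivatives.} Lebowitz's inequality bounds the derivatives of $G$ in $\eta_y$ and in $K_{xy}$ from
below by integrals of $2\times2$ determinants of two-point functions.
\item \emph{Slow decay.} After summation over the box, the first bound says that any decrease of $\tr M^2$
between times $T$ and $2T$ makes $\tr M(2T)$ very sensitive to the fields. A bounded function of $N$
independent variables has average total derivative $O(\sqrt N)$. So $N^{-2}\tr M^2$ loses only
$O(N^{-1/2})$ on average when time is doubled.
\item \emph{Alignment.} The second bound shows that the principal $2\times2$ minors of $M(T)$ are small when
$\log T\gg\ell^\gamma$. Then $\tr M^2\approx(\tr M)^2$, and Step~2 becomes a statement about $p_\lambda$.
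\item \emph{Summation.} With $\ell\asymp(\log T)^{1/\gamma}$, the loss at $T=2^k$ is about
$k^{-d/(2\gamma)}$. This is summable exactly when $\gamma<d/2$.
\end{enumerate}

\emph{Adapted results.} Lemma~\ref{lem:leb} is the inequality of Lebowitz~\cite{Leb}, written for one
character of $\Z_q$. Summing it along lines goes back to the bound of Lebowitz and Pfister~\cite{LP} on the
surface tension. The $O(\sqrt N)$ bound in Step~2 is the mechanism of Chayes, Chayes, Fisher and
Spencer~\cite{CCFS}. Lemma~\ref{lem:aw} is the theorem of~\cite{AW,AGL} in our setting, and we give a short
proof. The new ingredients are the matrix estimates of Sections~\ref{sec:slow} and~\ref{sec:align} and the way
they are combined.

\subsection{Organization}
Section~\ref{sec:prelim} contains the standard tools. Steps~1--4 occupy
Sections~\ref{sec:deriv}--\ref{sec:sum}. In Section~\ref{sec:cor} we deduce the corollaries and discuss the
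limits of the method.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We assume (Even), (Dis) and (Link) throughout. Let $\rho$ be an upper bound for the density
of $\xi_{xy}$, let $[\xi_-,\xi_+]\subset(0,\infty)$ contain its support, and let $h_+$ be an upper bound for
$h_x$. We fix $\lambda_0>0$ and consider only $\lambda\ge\lambda_0$. Constants may depend on $d,q,J,\lambda_0$
and the laws of the disorder, but not on $\lambda$ or on the volume. In finite volume the ground state is
simple, so $G^\Lam$ is real-analytic in $t$ and in all parameters.

\paragraph{Ginibre's inequality.} For a finite set $V$, let $\cP$ be the cone of nonnegative combinations of
real parts of characters of $\Z_q^V$. It contains every product of the $\sigma_x$. It also contains
$\1\{\theta_x=0\}$ and
\begin{equation}\label{eq:delta}
\delta_{xy}=\frac1q\sum_{k=0}^{q-1}\cos\frac{2\pi k(\theta_x-\theta_y)}q .
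\end{equation}
The term $k=q/2$ in \eqref{eq:delta} is $\sigma_x\sigma_y/q$, so $\delta_{xy}-\sigma_x\sigma_y/q\in\cP$.

\begin{theorem}[Ginibre~\cite{Gin}]\label{thm:gin}
For $f_1,\dots,f_n\in\cP$ and any choice of signs,
\[
\sum_{\theta,\theta'}\prod_{i}\bigl(f_i(\theta)\pm f_i(\theta')\bigr)\ge0 .
\]
\end{theorem}

Let $U'$ and $U-U'$ belong to $\cP$, and let $\av\cdot$ and $\av\cdot'$ be the probability measures
proportional to $e^U$ and $e^{U'}$. Write $f=f(\theta)$ and $f'=f(\theta')$. The exponent
$U(\theta)+U'(\theta')$ has the form $(f+f')+(g-g')$ with $f,g\in\cP$. Expanding the exponential therefore gives
\begin{equation}\label{eq:gin}
\Bigl\langle\prod_i(f_i\pm f_i')\Bigr\rangle^{\otimes}\ge0\qquad(f_i\in\cP),
\end{equation}
where $\av\cdot^\otimes$ is the product of the two measures. In particular $\av f\ge\av f'\ge0$ and
$\Cov(f,g)\ge0$ for $f,g\in\cP$.

\begin{lemma}[Lebowitz's inequality]\label{lem:leb}
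For all $u,v,x,y\in V$,
\begin{align}
\Cov(\delta_{xy},\sigma_u\sigma_v)&\ge\tfrac1q\bigl|\av{\sigma_u\sigma_x}\av{\sigma_y\sigma_v}
-\av{\sigma_u\sigma_y}\av{\sigma_x\sigma_v}\bigr|,\label{eq:leb1}\\
\av{\delta_{xy}}-\av{\delta_{xy}}'&\ge\tfrac1q\bigl|\av{\sigma_u\sigma_x}\av{\sigma_u\sigma_y}'
-\av{\sigma_u\sigma_y}\av{\sigma_u\sigma_x}'\bigr|.\label{eq:leb2}
\end{align}
\end{lemma}
\begin{proof}
Since $\delta_{xy}-\sigma_x\sigma_y/q\in\cP$, it suffices to prove both bounds with $\sigma_x\sigma_y/q$ in
place of $\delta_{xy}$. Put $f_1=\sigma_u\sigma_x$, $f_2=\sigma_u\sigma_y$ and $f_3=\sigma_u\sigma_v$. With
$U'=U$, inequality \eqref{eq:gin} for $(f_1+f_1')(f_2-f_2')(f_3-f_3')$ reads
\[
\av{f_1f_2f_3}-\av{f_1f_2}\av{f_3}\ge\av{f_1f_3}\av{f_2}-\av{f_1}\av{f_2f_3}.
\]
For general $U'$, inequality \eqref{eq:gin} for $(f_1+f_1')(f_2-f_2')$ reads
\[
\av{f_1f_2}-\av{f_1f_2}'\ge\av{f_1}\av{f_2}'-\av{f_2}\av{f_1}'.
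\]
Use $\sigma_u^2=1$, and exchange $x$ and $y$ to obtain the other sign.
\end{proof}

\paragraph{Discrete time.} Let $W=\sum K_{xy}\delta_{xy}$, with the boundary field added in the wired case. For
$\eps>0$ put
\[
\cT_\eps=e^{\eps W/2}\,e^{\eps\sum_xh_xP_x}\,e^{\eps W/2}.
\]
We have $e^{\eps hP}=1+(e^{\eps h}-1)P$. Hence $\cT_\eps$ is a multiple of the transfer matrix of the classical
Potts ferromagnet on $\Lam\times\Z$ with horizontal couplings $\eps K_{xy}$ and vertical couplings
\[
L_x=\log\Bigl(1+\frac q{e^{\eps h_x}-1}\Bigr).
\]
Note that $\partial L_x/\partial\eta_x$ is positive and tends to $1$ as $\eps\to0$.

The operator $H_\eps=-\eps^{-1}\log\cT_\eps$ is jointly analytic in $\eps$ and the parameters near $\eps=0$,
where it equals $H_\Lam$ (or $H^+_\Lam$). Define $G^\eps$ from $H_\eps$ in the same way as $G^\Lam$ from $H_\Lam$.
Then $G^\eps\to G^\Lam$ locally uniformly, together with all derivatives in $t$ and in the parameters. The top
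eigenvalue of $\cT_\eps$ is simple. So the classical correlation $\av{\sigma_{(x,0)}\sigma_{(y,j)}}$ on
$\Lam\times\Z/k\Z$ converges to $G^\eps_{xy}(|j|\eps)$ as $k\to\infty$, again with its derivatives in the
parameters. Inequalities for the classical model pass to the quantum model through these two limits.

\paragraph{Elementary facts.}
\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $G^\Lam_{xy}(t)\in[0,1]$ and $\av{\delta_{xy}}_\Lam$ are nondecreasing in $\Lam$, in each $K_{zw}$
and in each $\eta_z$. Wired expectations of functions in $\cP$ are nonincreasing in $\Lam$, nondecreasing in
$\lambda$, and at least as large as the free ones.
\item[(b)] $G^\Lam_{xz}(s+t)\ge G^\Lam_{xy}(s)G^\Lam_{yz}(t)$ and
$\av{\sigma_x\sigma_y}^+_\Lam\ge\av{\sigma_x}^+_\Lam\av{\sigma_y}^+_\Lam$.
\item[(c)] $G^\Lam_{xx}(1)\ge e^{-h_+}$, and there is $c_1\in(0,1)$ with $G^\Lam_{xy}(0)\ge c_1$ for all
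neighbours $x,y\in\Lam$.
\item[(d)] $p_\lambda(\infty):=\lim_{T\to\infty}p_\lambda(T)\le m(\lambda)$.
\item[(e)] $0<\lambda_c<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from \eqref{eq:gin} in discrete time. Freezing a spin to the value $0$ is the limit of
an increasing field.

For (c), by (a) we may take $\Lam=\{x\}$ or $\Lam=\{x,y\}$, with fields $h_+$ and the smallest allowed
coupling $K$. In the first case $G^\Lam_{xx}(t)=e^{-h_+t}$. In the second case the constant function is not an
eigenvector, so
\[
-K\av{\delta_{xy}}_\Lam-2h_+\le E_0(H_\Lam)<-K/q-2h_+ .
\]
Thus $\av{\delta_{xy}}_\Lam>1/q$, which means $G^\Lam_{xy}(0)>0$.

For (d), $G_{00}(T)$ is nonincreasing in $T$ by the spectral theorem, so the limit exists. Fix a finite
$\Lam'\ni0$ and $s>0$, and let $T>s$. Freezing to $0$ all spins outside $\Lam'\times(-s,s)$ gives
\[
G_{00}(T)\le\frac{(\psi_s,\sigma_0\psi_s)}{(\psi_s,\psi_s)},\qquad
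\psi_s=e^{-sH^+_{\Lam'}}\1_{\{\theta\equiv0\}}.
\]
As $s\to\infty$ the right side tends to $\av{\sigma_0}^+_{\Lam'}$. Let $\Lam'\uparrow\Z^d$ and average.

Part (e) is standard. The wired magnetization is the percolation probability of a random-cluster model on
$\Z^d\times\mathbb R$~\cite{AKN,Gr}. Since the disorder is bounded, this model lies between two homogeneous
continuum percolation models with bridge rates proportional to $\lambda J$. The larger one is dominated by a
subcritical branching process when $\lambda$ is small. The smaller one percolates in $\Z\times\mathbb R$ when
$\lambda$ is large~\cite{BG}.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $B$ be a set of $N$ sites, and let $F$ be a bounded function of the disorder that is continuously
differentiable in $(\eta_y)_{y\in B}$, with bounded derivatives. Then
\[
\E\sum_{y\in B}\partial_{\eta_y}F\le\sqrt{NI}\,\sup|F| .
\]
\end{lemma}
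\begin{proof}
Integration by parts gives $\E\,\partial_{\eta_y}F=\E[FS_y]$ with $S_y=-(\varphi'/\varphi)(\eta_y)$. The $S_y$
are independent and centred, with variance $I$. Apply the Cauchy--Schwarz inequality to $\E[F\sum_yS_y]$.
\end{proof}

\section{Two bounds on derivatives}\label{sec:deriv}

In Sections~\ref{sec:deriv}--\ref{sec:align} the finite set $\Lam$ is fixed, and we write $G$ for $G^\Lam$. A
prime on $G$ denotes the derivative in time. Note that $G_{xy}=G_{yx}$.

\begin{lemma}\label{lem:deriv}
For $x,y\in\Lam$ and $T>0$,
\begin{equation}\label{eq:vertical}
\partial_{\eta_y}G_{xx}(T)\ge-\frac2q\int_0^TG'_{xy}(t)\,G_{xy}(T-t)\,dt .
\end{equation}
If $x\ne y$, then also
\begin{equation}\label{eq:horizontal}
\partial_{K_{xy}}G_{xy}(T)\ge\frac1q\int_0^T\bigl[G_{xx}(t)G_{yy}(T-t)-G_{xy}(t)G_{xy}(T-t)\bigr]dt .
\end{equation}
\end{lemma}
\begin{proof}
Work in discrete time with $\eps=T/n$, and put $t_j=j\eps$.

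For \eqref{eq:vertical} take $u=(x,0)$ and $v=(x,n)$. The derivative of $\av{\sigma_u\sigma_v}$ in $L_y$ is the
sum of $\Cov(\delta_e,\sigma_u\sigma_v)$ over the vertical edges $e$ above $y$. Every term is nonnegative. Keep
the edges $\{(y,j),(y,j+1)\}$ with $0\le j<n$ and apply \eqref{eq:leb1}:
\[
\partial_{L_y}G^\eps_{xx}(T)\ge\frac1q\sum_{j=0}^{n-1}
\bigl[G^\eps_{xy}(t_j)G^\eps_{xy}(T-t_{j+1})-G^\eps_{xy}(t_{j+1})G^\eps_{xy}(T-t_j)\bigr].
\]
Uniformly in $j$, the bracket equals
\[
-\eps\bigl[G_{xy}(t_j)G'_{xy}(T-t_j)+G'_{xy}(t_j)G_{xy}(T-t_j)\bigr]+o(\eps).
\]
Let $n\to\infty$ and use $\partial L_y/\partial\eta_y\to1$. The two resulting integrals agree under
$t\mapsto T-t$.

For \eqref{eq:horizontal} take $u=(x,0)$ and $v=(y,n)$. The derivative in $K_{xy}$ is $\eps$ times the sum of
the covariances over the edges $\{(x,j),(y,j)\}$. Keeping $0\le j<n$ and applying \eqref{eq:leb1} gives a Riemann
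sum for the right side of \eqref{eq:horizontal}.
\end{proof}

\section{Slow decay inside a box}\label{sec:slow}

Let $B=\Lam_\ell\subset\Lam$ and $N=|B|$. The matrix $M(t)=(G_{xy}(t))_{x,y\in B}$ is the Gram matrix of the
vectors $e^{-t\hat H/2}\sigma_x\Omega$, and $-M'(t)$ is the Gram matrix of their images under $\hat H^{1/2}$.
Both are positive semidefinite, so
\begin{equation}\label{eq:order}
M(s)\succeq M(t)\succeq0\qquad(s\le t).
\end{equation}
We use repeatedly that $\tr(AA')\ge0$ for positive semidefinite $A$ and $A'$. Put
\[
g(t)=\frac{\tr M(t)}N,\qquad r(t)=\frac{\tr M(t)^2}{N^2}=\frac1{N^2}\sum_{x,y\in B}G_{xy}(t)^2 .
\]
Then $0\le r\le g^2\le g\le1$, and $g$ is nonincreasing.

\begin{lemma}[trace inequality]\label{lem:trace}
For every realization of the disorder and every $T>0$,
\[
\sum_{y\in B}\partial_{\eta_y}g(2T)\ge\frac Nq\bigl(r(T)-r(2T)\bigr).
\]
\end{lemma}
\begin{proof}
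Sum \eqref{eq:vertical} at time $2T$ over $x,y\in B$:
\[
\sum_{y\in B}\partial_{\eta_y}\tr M(2T)\ge\frac2q\int_0^{2T}\tr\bigl[-M'(t)M(2T-t)\bigr]dt .
\]
The integrand is nonnegative, so we may discard $t<T$. For $t\ge T$ we have $M(2T-t)\succeq M(t)$ by
\eqref{eq:order}. The right side is therefore at least
\[
\frac2q\int_T^{2T}\tr\bigl[-M'(t)M(t)\bigr]dt=\frac1q\bigl(\tr M(T)^2-\tr M(2T)^2\bigr).
\]
Divide by $N$.
\end{proof}

\begin{lemma}[loss in one doubling]\label{lem:loss}
For $T>0$ and $\kappa>0$,
\begin{align}
\E[r(T)-r(2T)]&\le q\sqrt{I/N},\label{eq:lossr}\\
\E[g(T)-g(2T)]&\le\kappa+\kappa^{-1}\E[g(T)^2-r(T)]+q\sqrt{I/N}\,\log(1+\kappa^{-1}).\label{eq:lossg}
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from Lemma~\ref{lem:trace} and Lemma~\ref{lem:parts} with $F=g(2T)$.

For the second take $F=\log(1+g(2T)/\kappa)$. Lemma~\ref{lem:trace} and $r(2T)\le g(2T)^2$ give
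\[
\frac qN\sum_{y\in B}\partial_{\eta_y}F\ge\frac{r(T)-r(2T)}{g(2T)+\kappa}
\ge\frac{g(T)^2-g(2T)^2}{g(2T)+\kappa}-\frac{g(T)^2-r(T)}\kappa .
\]
For $a\ge b\ge0$ we have $(a^2-b^2)/(b+\kappa)\ge a-b-\kappa$. Indeed, if $a\ge\kappa$ then
$a+b\ge b+\kappa$, and if $a<\kappa$ the right side is negative. Use this with $a=g(T)$ and $b=g(2T)$, and apply
Lemma~\ref{lem:parts} with $0\le F\le\log(1+\kappa^{-1})$.
\end{proof}

\section{Alignment at large times}\label{sec:align}

It remains to control the middle term of \eqref{eq:lossg}. We have
\begin{equation}\label{eq:minors}
g(T)^2-r(T)=\frac1{N^2}\sum_{x,y\in B}\Delta_{xy}(T),\qquad
\Delta_{xy}=G_{xx}G_{yy}-G_{xy}^2\ge0 .
\end{equation}

\begin{lemma}[coupled sites]\label{lem:pair}
If $x,y\in\Lam$ are distinct and $J(x-y)>0$, then
\[
\E\,\Delta_{xy}(T)\le\frac{q\rho}{\lambda J(x-y)\,T}.
\]
\end{lemma}
\begin{proof}
Let $A(t)$ be the $2\times2$ matrix of the $G(t)$ indexed by $\{x,y\}$. Let $A^\sharp$ denote the adjugate of
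$A$, which for symmetric $A$ is its conjugate by a rotation through $\pi/2$. Averaging the integrand of
\eqref{eq:horizontal} with its image under $t\mapsto T-t$ gives
\[
\tfrac12\tr\bigl[A(t)^\sharp A(T-t)\bigr]\ge\tfrac12\tr\bigl[A(T)^\sharp A(T)\bigr]=\Delta_{xy}(T).
\]
The inequality holds because $A(t)$ and $A(T-t)$ both dominate $A(T)\succeq0$. Hence
\[
\partial_{\xi_{xy}}G_{xy}(T)\ge\frac{\lambda J(x-y)\,T}q\,\Delta_{xy}(T).
\]
With all other variables fixed, $G_{xy}(T)$ is a nondecreasing function of $\xi_{xy}$ with values in $[0,1]$.
The density of $\xi_{xy}$ is at most $\rho$, so the left side has expectation at most $\rho$.
\end{proof}

\begin{lemma}[alignment in a box]\label{lem:align}
For $\ell\ge1$ and $T>0$ we have $\E[g(T)^2-r(T)]\le R(\ell)/T$, where $R(\ell)=Ce^{C\ell^\gamma}$. If
$J(x)\ge c\norm x^{-\alpha}$, one can take $R(\ell)=C\ell^\alpha$.
\end{lemma}
\begin{proof}
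When $\gamma<1$, and in the power-law case, apply Lemma~\ref{lem:pair} to each term of \eqref{eq:minors} with
$x\ne y$. The diagonal terms vanish.

Let $\gamma=1$. Join distinct $x,y\in B$ by a nearest-neighbour path $x=z_0,\dots,z_n=y$ in $B$, with
$n\le2d\ell$. Put $v_z=e^{-T\hat H/2}\sigma_z\Omega\ne0$, and let $s(z,w)$ be the sine of the angle between
$v_z$ and $v_w$. Then
\[
\sqrt{\Delta_{zw}(T)}=|v_z|\,|v_w|\,s(z,w).
\]
The number $s(z,w)$ is the operator-norm distance between the orthogonal projections onto $v_z$ and $v_w$, so
$s$ satisfies the triangle inequality. For neighbours $z,w$, Lemma~\ref{lem:basic}(b) and (c) give
\[
|v_w|^2=G_{ww}(T)\ge G_{wz}(0)^2G_{zz}(T)\ge c_1^2|v_z|^2 .
\]
Thus $|v_{z_i}|\ge c_1^i|v_x|$ and $|v_{z_{i+1}}|\ge c_1^{n-i-1}|v_y|$, and
\[
\sqrt{\Delta_{xy}(T)}\le|v_x|\,|v_y|\sum_{i<n}s(z_i,z_{i+1})
\le c_1^{-n}\sum_{i<n}\sqrt{\Delta_{z_iz_{i+1}}(T)} .
\]
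Square this, and use the Cauchy--Schwarz inequality and Lemma~\ref{lem:pair}. We obtain
$\E\,\Delta_{xy}(T)\le Cn^2c_1^{-2n}/T$, and \eqref{eq:minors} finishes the proof.
\end{proof}

\section{Summation over time scales and the proof of Theorem~\ref{thm:main}}\label{sec:sum}

From now on $G$ is again the infinite-volume function. By bounded convergence, Lemmas~\ref{lem:loss}
and~\ref{lem:align} remain valid for it. The law of the disorder is translation invariant, so
$\E\,g(T)=p_\lambda(T)$ \emph{for every} $\ell$. This lets us use a different box at each time scale. Put
\[
\omega(T)=(\log T)^{1-d/(2\gamma)}\log\log T,
\]
or $\omega(T)=T^{-d/(2d+2\alpha)}\log T$ in the power-law case.

\begin{proposition}[uniform convergence]\label{prop:uniform}
Let $\gamma<d/2$. There is $C<\infty$ such that for all $\lambda\ge\lambda_0$ and $T\ge3$,
\[
0\le p_\lambda(T)-p_\lambda(\infty)\le C\,\omega(T).
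\]
\end{proposition}
\begin{proof}
Since $p_\lambda\le1$, we may assume that $T$ is large. Let $\ell$ be the largest integer with
$(2\ell+1)^dR(\ell)\le T$. Then $\ell\asymp(\log T)^{1/\gamma}$, or $\ell\asymp T^{1/(d+\alpha)}$ in the
power-law case. Lemma~\ref{lem:align} gives $\E[g(T)^2-r(T)]\le1/N$. Hence \eqref{eq:lossg} with
$\kappa=N^{-1/2}$ yields
\begin{equation}\label{eq:step}
p_\lambda(T)-p_\lambda(2T)\le CN^{-1/2}\log N\le C(\log T)^{-d/(2\gamma)}\log\log T .
\end{equation}
Apply this at the times $2^kT$, $k\ge0$, and sum. As $d/(2\gamma)>1$, the sum is at most $C\omega(T)$. In the
power-law case the bound in \eqref{eq:step} is $CT^{-d/(2d+2\alpha)}\log T$, and the sum is comparable to its
first term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}(e) we have $0<\lambda_c<\infty$. Take $\lambda_0=\lambda_c/2$. For
$\lambda_0\le\lambda<\lambda_c$, Lemma~\ref{lem:basic}(d) gives $p_\lambda(\infty)=0$. So for every finite
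$\Lam\ni0$,
\[
\E\,G^\Lam_{00}(T)\le p_\lambda(T)\le C\omega(T).
\]
The left side is continuous in $\lambda$, and $C$ does not depend on $\lambda$. Let $\lambda\uparrow\lambda_c$
and then $\Lam\uparrow\Z^d$. This proves $p_{\lambda_c}(T)\le C\omega(T)$, which is \eqref{eq:time} and its
power-law version.

Now let $\lambda=\lambda_c$ and fix $\ell\ge2$. By Lemma~\ref{lem:basic}(b) and (c),
$G_{xy}(1)\ge e^{-h_+}G_{xy}(0)$. Apply \eqref{eq:lossr} at the times $1,2,\dots,2^{k-1}$ and use $r\le g$. For
$k\ge2$ this gives
\[
e^{-2h_+}\E\,r(0)\le\E\,r(1)\le p_{\lambda_c}(2^k)+kq\sqrt{I/N}\le C\omega(2^k)+Ck\ell^{-d/2}.
\]
The choice $k=\lceil\ell^\gamma\rceil+1$ proves \eqref{eq:space}. In the power-law case take
$k=\lceil A\log\ell\rceil$ with $A$ a large constant.
\end{proof}

\section{The corollaries, and where the hypotheses enter}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:latent}]
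Work at $\lambda_c$. Apply \eqref{eq:leb2} to the wired and free discrete-time models on the same $\Lam$, with
all three points at time $0$, and pass to the limit. Since $D_{xy}=0$, we get almost surely
\[
\av{\sigma_z\sigma_x}^+G_{zy}(0)=\av{\sigma_z\sigma_y}^+G_{zx}(0)
\]
for every $z$ and all neighbours $x,y$. By Lemma~\ref{lem:basic}(b) and (c), all $G_{zx}(0)$ are positive. The
ratio $\av{\sigma_z\sigma_x}^+/G_{zx}(0)$ therefore does not depend on $x$, and it equals $1$ at $x=z$. Hence
$G_{zx}(0)=\av{\sigma_z\sigma_x}^+\ge\av{\sigma_z}^+\av{\sigma_x}^+$. By Jensen's inequality,
\[
m(\lambda_c)^2\le\E\Bigl[\Bigl(\frac1N\sum_{x\in\Lam_\ell}\av{\sigma_x}^+\Bigr)^2\Bigr]
\le\frac1{N^2}\sum_{z,x\in\Lam_\ell}\E\,G_{zx}(0)\le\sqrt{\E\,r(0)} .
\]
The right side tends to $0$ as $\ell\to\infty$, by \eqref{eq:space}. So $m(\lambda_c)=0$. Finally,
$m=\inf_\Lam\E\av{\sigma_0}^+_\Lam$ is an infimum of continuous nondecreasing functions, hence right-continuous.
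It vanishes below $\lambda_c$, so it is continuous at $\lambda_c$.
\end{proof}

\begin{lemma}[no energy gap]\label{lem:aw}
Suppose that
\begin{equation}\label{eq:boundary}
\sum_{x\in\Lam_L,\ y\notin\Lam_L}J(x-y)\le CL^{d/2}\qquad(L\ge1).
\end{equation}
Then for every $\lambda>0$ and every nearest-neighbour pair $e$ we have $D_e=0$ almost surely.
\end{lemma}
\begin{proof}
Fix $\lambda$, let $\Lam=\Lam_L$, and let $\mathcal E$ be the set of the $n\asymp L^d$ nearest-neighbour pairs
in $\Lam$. Write $J_e=J(x-y)$ for $e=\{x,y\}$, and $\bar\xi=\E\xi_e$. Put
\[
X=\frac{E_0(H_\Lam)-E_0(H^+_\Lam)}{\sqrt n},\qquad Z=\frac1{\sqrt n}\sum_{e\in\mathcal E}(\xi_e-\bar\xi).
\]
By \eqref{eq:boundary}, $0\le X\le A$ for a deterministic $A$ that does not depend on $L$. First-order
perturbation theory and Lemma~\ref{lem:basic}(a) give, for $e\in\mathcal E$,
\[
\partial_{\xi_e}X=\frac{\lambda J_e}{\sqrt n}\bigl(\av{\delta_e}^+_\Lam-\av{\delta_e}_\Lam\bigr)
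\ge\frac{\lambda J_e}{\sqrt n}D_e\ge0 .
\]
Let $\zeta(s)=\E[(\xi_e-\bar\xi)\1\{\xi_e>s\}]\ge0$. Since $\xi_e$ has no atoms, $\zeta(\xi_e)>0$ almost
surely. For a smooth nondecreasing function $f$,
\[
\E[(\xi_e-\bar\xi)f(\xi_e)]=\int_{\xi_-}^{\xi_+}f'(s)\zeta(s)\,ds\ge\rho^{-1}\E[\zeta(\xi_e)f'(\xi_e)] .
\]
Applying this to $e^{\beta X}$ in each variable $\xi_e$, with $\beta>0$, we get
\[
\E[Ze^{\beta X}]\ge\beta\,\E[Y_Le^{\beta X}],\qquad
Y_L=\frac\lambda{\rho n}\sum_{e\in\mathcal E}J_e\,\zeta(\xi_e)D_e .
\]
By the ergodic theorem, $Y_L$ converges in $L^1$ to a constant $Y\ge0$. This constant vanishes only if every $D_e$
is zero almost surely.

Let $\tilde\E$ be the expectation with density $e^{\beta X}/\E e^{\beta X}\le e^{\beta A}$. For fixed $\beta$,
the last inequality gives $\liminf_L\tilde\E Z\ge\beta Y$. On the other hand, Jensen's inequality and
Hoeffding's lemma give, with $w=\xi_+-\xi_-$,
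\[
\exp\bigl(\sqrt\beta\,\tilde\E Z\bigr)\le e^{\beta A}\,\E e^{\sqrt\beta Z}\le e^{\beta(A+w^2/8)} .
\]
Thus $Y\le(A+w^2/8)/\sqrt\beta$ for every $\beta>0$, and $Y=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:round}]
In both cases $\gamma<d/2$. The sum in \eqref{eq:boundary} is at most
$C\sum_zJ(z)L^{d-1}\min\{\norm z,L\}$. This is $O(L)$ in the first case and $O(L^{1/2})$ in the second. So
Lemma~\ref{lem:aw} applies, and Corollary~\ref{cor:latent} gives the result.
\end{proof}

\begin{remark}[where the hypotheses enter]\label{rem:hyp}
(Even) provides a character of $\Z_q$ whose square is $1$. This is what makes the right side of \eqref{eq:leb1}
linear in the determinant. We do not know whether the analogous inequality holds for odd $q$, and we prove nothing
for $q=3$. The randomness of the fields is used only in Lemma~\ref{lem:parts}. The randomness of the couplings is
used in Lemmas~\ref{lem:pair} and~\ref{lem:aw}. (Link) determines how large a box can be aligned by time $T$.
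Reflection positivity is used only in the time direction, through \eqref{eq:order}, where the disorder does not
disturb it.
\end{remark}

\begin{remark}[the borderline]\label{rem:border}
For the nearest-neighbour model in $d=2$ we have $\gamma=d/2$. Lemma~\ref{lem:aw} and the estimate
\eqref{eq:step} still hold. The latter bounds the loss at time $2^k$ by $Ck^{-1}\log k$, which is not summable.
So we obtain neither a rate of decay nor continuity in this case, and for $q>2$ the continuity of $m$ remains
open. In $d\ge3$ condition \eqref{eq:boundary} fails, and for large $q$ a first-order transition is expected to
survive weak disorder. There Theorem~\ref{thm:main} describes the free state, and Corollary~\ref{cor:latent}
shows that the magnetization cannot jump unless the free and wired energies differ.
\end{remark}

{\small
\begin{thebibliography}{99}
\bibitem{ADS} M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Random currents and continuity of Ising model's
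spontaneous magnetization, \emph{Comm. Math. Phys.} 334 (2015), 719--742.
\bibitem{AGL} M. Aizenman, R. L. Greenblatt and J. L. Lebowitz, Proof of rounding by quenched disorder of first
order transitions in low-dimensional quantum systems, \emph{J. Math. Phys.} 53 (2012), 023301.
\bibitem{AKN} M. Aizenman, A. Klein and C. M. Newman, Percolation methods for disordered quantum Ising models, in
\emph{Phase Transitions: Mathematics, Physics, Biology} (R. Koteck\'y, ed.), World Scientific, 1993.
\bibitem{AW} M. Aizenman and J. Wehr, Rounding effects of quenched randomness on first-order phase transitions,
\emph{Comm. Math. Phys.} 130 (1990), 489--528.
\bibitem{BG} C. Bezuidenhout and G. Grimmett, Exponential decay for subcritical contact and percolation
processes, \emph{Ann. Probab.} 19 (1991), 984--1009.
\bibitem{Bj} J. E. Bj\"ornberg, Vanishing critical magnetization in the quantum Ising model,
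\emph{Comm. Math. Phys.} 337 (2015), 879--907.
\bibitem{CKP} M. Campanino, A. Klein and J. F. Perez, Localization in the ground state of the Ising model with a
random transverse field, \emph{Comm. Math. Phys.} 135 (1991), 499--515.
\bibitem{CCFS} J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Finite-size scaling and correlation lengths
for disordered systems, \emph{Phys. Rev. Lett.} 57 (1986), 2999--3002.
\bibitem{Fisher} D. S. Fisher, Critical behavior of random transverse-field Ising spin chains,
\emph{Phys. Rev. B} 51 (1995), 6411--6461.
\bibitem{Gin} J. Ginibre, General formulation of Griffiths' inequalities, \emph{Comm. Math. Phys.} 16 (1970),
310--328.
\bibitem{GSC} P. Goswami, D. Schwab and S. Chakravarty, Rounding by disorder of first-order quantum phase
transitions: emergence of quantum critical points, \emph{Phys. Rev. Lett.} 100 (2008), 015703.
\bibitem{GAL} R. L. Greenblatt, M. Aizenman and J. L. Lebowitz, Rounding of first order transitions in
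low-dimensional quantum systems with quenched disorder, \emph{Phys. Rev. Lett.} 103 (2009), 197201.
\bibitem{Gr} G. Grimmett, Space-time percolation, in \emph{In and Out of Equilibrium 2}, Birkh\"auser, 2008.
\bibitem{IW} Y. Imry and M. Wortis, Influence of quenched impurities on first-order phase transitions,
\emph{Phys. Rev. B} 19 (1979), 3580--3585.
\bibitem{KS} R. Koteck\'y and S. B. Shlosman, First-order phase transitions in large entropy lattice models,
\emph{Comm. Math. Phys.} 83 (1982), 493--515.
\bibitem{KI} I. A. Kov\'acs and F. Igl\'oi, Infinite-disorder scaling of random quantum magnets in three and
higher dimensions, \emph{Phys. Rev. B} 83 (2011), 174207.
\bibitem{Leb} J. L. Lebowitz, Coexistence of phases in Ising ferromagnets, \emph{J. Stat. Phys.} 16 (1977),
463--476.
\bibitem{LP} J. L. Lebowitz and C.-E. Pfister, Surface tension and phase coexistence, \emph{Phys. Rev. Lett.} 46
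(1981), 1031--1033.
\bibitem{MMHF} O. Motrunich, S.-C. Mau, D. A. Huse and D. S. Fisher, Infinite-randomness quantum Ising critical
fixed points, \emph{Phys. Rev. B} 61 (2000), 1160--1172.
\bibitem{SM} T. Senthil and S. N. Majumdar, Critical properties of random quantum Potts and clock models,
\emph{Phys. Rev. Lett.} 76 (1996), 3001--3004.
\bibitem{WYa} W. Wu and S. Yang, A new proof for $\theta(p_c)=0$, arXiv:2612.32129 (2026).
\bibitem{WYb} W. Wu and S. Yang, Continuity of the phase transition for the random-cluster model with $1<q<2$,
arXiv:2612.37386 (2026).
\end{thebibliography}
}

\end{document}
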